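\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\newcommand{\nc}{\newcommand} \nc{\iy}{\infty} \nc{\ep}{\varepsilon} \nc{\la}{\lambda}
\nc{\be}{\begin{equation}} \nc{\ee}{\end{equation}} \nc{\pl}{\partial}
\nc{\E}{{\rm E}} \nc{\cL}{{\cal L}} \nc{\cN}{{\cal N}} \nc{\cE}{{\cal E}}
\nc{\cF}{{\cal F}} \nc{\cH}{{\cal H}} \nc{\one}{{\bf 1}}
\renewcommand{\sp}{\vskip2ex} \nc{\noi}{\noindent}

\begin{center}{\large\bf On the Past and Future of the Airy Process}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
By work of Adler and van Moerbeke and of Widom, two values $A(0)$ and $A(t)$ of the Airy
process become independent at the rate $t^{-2}$. We consider the entire past before time $0$
and the entire future after time $t$, and find the first correction to their independence in
total variation norm. It follows that the Airy process is strongly mixing, even absolutely
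regular, and that both mixing coefficients are asymptotic to constants times $t^{-1}$. The
constants are expressed through a Fisher information and the eigenvalues of a Hankel operator.
The same holds for the top $k$ curves of the Airy line ensemble, although the whole ensemble is
not strongly mixing. The main tools are an integration by parts for Dyson's Brownian motion
and a Nash inequality for its linearization.
\end{abstract}

The Airy process $A(t)$ of Pr\"ahofer and Spohn \cite{PS} is the stationary process that
describes the fluctuations of a curved interface in one-dimensional growth models, and those of
the largest eigenvalue in Dyson's Brownian motion. It is the top curve of the Airy line ensemble
$A_1(t)>A_2(t)>\cdots$ \cite{CH}, and $A(0)$ has the Tracy--Widom distribution $F_2$.

A basic question is how quickly the process forgets. The expansion
\be{\rm Pr}\,(A(0)\le s_1,\,A(t)\le s_2)=F_2(s_1)F_2(s_2)+F_2'(s_1)F_2'(s_2)\,t^{-2}+O(t^{-4})
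\label{widom}\ee
and its next term were derived conditionally by Adler and van Moerbeke \cite{AvM} and proved by
Widom \cite{W}. Shinault and Tracy \cite{ST} carried it to order $t^{-10}$. Corwin and Sun
\cite{CS} showed that any two fixed events of the line ensemble become independent when one of
them is translated to infinity. In all of this the events are chosen before $t$ becomes large.
Strong mixing \cite{Br} asks for independence uniformly over all events of the past and future.
For flat interfaces, where correlations decay faster than exponentially \cite{BBF}, an estimate
of this kind is in \cite{CP}. For the Airy process we know of none. It cannot be had by adding up
the dependence in (\ref{widom}) over pairs of times, since $\int_0^\iy\!\int_0^\iy(t+u+v)^{-2}du\,dv$
diverges.

Fix $k\ge1$ and set $Y=(A_1,\ldots,A_k)$, so that $k=1$ is the Airy process. Let $P_t$ be the
joint law of the two paths $\omega(u)=Y(t+u)$ and $\omega'(u)=Y(-u)$, $u\ge0$, and let $P_\iy$
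be the product of its marginals. The coefficients of strong mixing and of absolute regularity are
\[\alpha(t)=\sup_{G,\,G'}|(P_t-P_\iy)(G\times G')|,\qquad \beta(t)=\sup_G|(P_t-P_\iy)(G)|.\]
By a {\it test function} we mean a real trigonometric polynomial in the values of a path, or of both
paths, at finitely many times $u_a$. These functions determine the total variation norm. We write
$\pl_a$ for the sum of the partial derivatives in the $k$ coordinates of $\omega(u_a)$, and $\pl'_a$
for the same with $\omega'$. The Fisher information about a vertical shift which is contained in a
piece of path of length $L$ is
\[J(L)=\sup\,\Big(\E\sum_a\pl_ag\Big)^2\Big/\,\E g^2,\]
the supremum being over test functions $g(\omega)$ with times in $[0,L]$. Finally, let
$\gamma_1\ge\gamma_2\ge\cdots$ be the eigenvalues of the positive trace class operator on
$L^2(0,\iy)$ with kernel $(1+u+v)^{-2}$, and let $\xi_1,\xi_2,\ldots$ be independent standard
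normal variables.

\sp\noi{\bf Theorem 1.} {\it The limit $I=\lim_{L\to\iy}J(L)/L$ exists, $0<I<\iy$, and as $t\to\iy$
\[\alpha(t)\sim\frac{I\,\gamma_1}{2\pi\,t},\qquad
\beta(t)\sim\frac{I}{\sqrt{2\pi}\;t}\ \E\Big(\sum_n\gamma_n^2\,\xi_n^2\Big)^{1/2}.\]
For the whole ensemble $(k=\iy)$, on the other hand, $\alpha(t)=1/4$ for every $t$.}

\sp This will be deduced from an extension of the $t^{-2}$ term of (\ref{widom}) to any number of
times. We write $\E_t$ and $\E_\iy$ for expectation under $P_t$ and $P_\iy$.

\sp\noi{\bf Theorem 2.} {\it There are a constant $C$ and a function $\eta(t)\to0$, depending only on $k$,
such that for all $t\ge4$, all $L\ge1$ and all test functions $|\Phi(\omega,\omega')|\le1$ with times in $[0,L]$,}
\be|\E_t\Phi-\E_\iy\Phi|\le C\,\frac{\min(L,t)}{t^2},\label{bound}\ee
\be\Big|\,\E_t\Phi-\E_\iy\Phi-\sum_{a,b}\frac{\E_\iy(\pl_a\pl'_b\Phi)}{(t+u_a+u_b)^2}\,\Big|
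\le\eta(t)\,\frac{\min(L,t)}{t^2}.\label{expansion}\ee

\sp Absolute regularity implies the weak Bernoulli property. So by Ornstein's theorems \cite{O},
including the one on increasing unions of Bernoulli factors, the unit time shift of the whole Airy
line ensemble is isomorphic to a Bernoulli shift. This strengthens \cite{CS}. We do not have a closed
form for $I$.

Instead of the Fredholm determinant we use Dyson's stochastic differential equation. Treating its
linearization as a random walk, and applying Nash's method to it at the edge, are ideas we take from
Bourgade, Erd\H{o}s and Yau \cite{BEY}. We identify the limit of this walk with an observable due to
Bourgade \cite{Bo}, and the integration by parts is of Bismut's type \cite{Bi}. What makes these
yield a total variation bound is a random cutoff, which confines a variation of the paths to the top
$k+1$ curves at a bounded cost per unit time.

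\sp Let $N\ge k+3$ and $\ep=N^{-1/3}$, and let $\la_1>\cdots>\la_N$ be the stationary solution of
\be d\la_i=\sqrt2\,dB_i+\Big(\sum_{j\ne i}\frac2{\la_i-\la_j}-\ep\la_i-\frac2\ep\Big)\,du.\label{dbm}\ee
These are the eigenvalues of a Hermitian Ornstein--Uhlenbeck process, scaled at the edge. The process
is reversible and has no collisions, and as $N\to\iy$ the finite-dimensional distributions of
$(\la_1,\ldots,\la_k)$ converge to those of $Y$ (see \cite{TW,CH}). Until the end of the proof of
Theorem 2, the symbols $Y,\ \E_t,\ \E_\iy$ refer to $(\la_1,\ldots,\la_k)$. Positive constants $C,\,c$
never depend on $N$, $L$ or $\Phi$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_p$ for the $L^p$
norm of a random variable. A quantity depending on $N$ and a time parameter is called $o(1)$ if the
$\limsup$ of its absolute value as $N\to\iy$ tends to zero as the time tends to infinity. Convergence in
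probability is meant in the same order.

We begin with estimates at a fixed time. Let $\cN(x)$ be the number of $\la_j>x$. Let $\nu_N(x)$ be the
mass given to $(x,\iy)$ by the semicircle density $\pi^{-1}\sqrt{|y|(1-\ep^2|y|/4)}$ on $[-4/\ep^2,0]$, and
$\nu(x)$ the mass given to it by the measure $d\nu=\pi^{-1}\sqrt{|y|}\,dy$ on $y<0$. We use three known facts.
The number of $\la_j$ in an interval is distributed as a sum of independent Bernoulli variables
\cite{HKPV}. We have $|\E\cN(x)-\nu_N(x)|\le C$ for all $x$ \cite{GT}. And
${\rm Pr}\,(\la_1>x)\le Ce^{-cx^{3/2}}$ for $x>0$, with the same bound at the other edge \cite{Au}.
The usual inequalities for Bernoulli sums then give
\be\|\cN(x)-\nu_N(x)\|_5\le C(1+|x|)^{3/4},\qquad 0\le\nu(x)-\nu_N(x)\le|x|^{3/2}\min(1,\ep^2|x|),\label{count}\ee
\be{\rm Pr}\,(\la_l>-c\,l^{2/3})\le Ce^{-cl}.\label{high}\ee

Let $K$ be the least number $\ge1$ such that $|\la_1|\le K$ and $\la_i-\la_j\le K(j-i)^{2/3}$ for all
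$i<j$. Then
\be{\rm Pr}\,(K>x)\le Ce^{-cx^{3/2}}.\label{K}\ee
Indeed, an interval with integer endpoints and length $m$, lying in the support of the semicircle at distance
$d$ from the nearer edge, has semicircle mass at least $cm\sqrt{m+d}$. With a smaller $c$, it contains
fewer than $cm^{3/2}$ points with probability at most $C\exp(-cm\sqrt{m+d})$. Sum over all such intervals
with $m\ge x\ge1$. Outside an event of probability $Ce^{-cx^{3/2}}$, every subinterval of the support that
contains $n$ points has length at most $C(x+n^{2/3})$, and no point is farther than $x$ from the support.
Then $K\le Cx$.

We also need
\be\|(\la_i-\la_l)^{-1}\|_{15/2}\le C\,l^{-2/3}\qquad(i\le k+1,\ \ l\ge i+2).\label{repulsion}\ee
The correlation functions are Gram determinants of the vectors $\varphi(x)$ whose components are the $N$
normalized eigenfunctions of $-d^2/dx^2+x+\ep^2x^2/4$ with negative eigenvalues. Thus
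$|\varphi^{(m)}(x)|^2$ is at most $\pl_x^m\pl_y^m$ of the time-one heat kernel of this operator, evaluated at
$y=x$. By Mehler's formula this is at most $Ce^{2|x|}$ for $m\le2$. Taking divided differences in the Gram
determinant, we find that on $[-x,x]^3$ the three-point function is at most $Ce^{6x}\prod_{a<b}(x_a-x_b)^2$.
With (\ref{K}) this gives, for $\delta<1$,
\[{\rm Pr}\,(\la_i-\la_{i+2}\le\delta)\le C\delta^8e^{7x}+Ce^{-cx^{3/2}}.\]
Taking $x=10^{-2}\log\delta^{-1}$ makes the right side $O(\delta^{7.9})$, so $(\la_i-\la_l)^{-1}$ is bounded in $L^{7.8}$.
By (\ref{high}) and (\ref{K}) we have $\la_i-\la_l\ge c\,l^{2/3}$ except with probability $Ce^{-cl}$, and
(\ref{repulsion}) follows from H\"older's inequality.

\sp Now we linearize. The Jacobian of the drift in (\ref{dbm}) is the symmetric matrix $\cL=\cL(u)$ given by
\[(\cL w)_i=\sum_{j\ne i}\frac{2\,(w_j-w_i)}{(\la_i-\la_j)^2}-\ep w_i.\]
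We have $-(w,\cL w)=\cE(w)+\ep|w|^2$, where $\cE(w)=2\sum_{i<j}(w_i-w_j)^2/(\la_i-\la_j)^2$.
Let $U(u)$ solve $\dot U=\cL U$ and equal the identity at $u=0$. Its entries are nonnegative and its column sums are at
most one. Write $U_l(u)$ for its $l$th row and $w(u)$ for its $l$th column. Transposing $U(u)$ amounts to
running the path $\la$ backward, so by reversibility
\be(U_l(u),\,\la(0))\ \mbox{ has the same law as }\ (w(u),\,\la(u)).\label{reverse}\ee

For $n\le N$, divide the indices into consecutive blocks of size $n$, the last having size between $n$ and
$2n$, and let $p_b$ be the sum of $w$ over block $b$. In a block of size $m$ the sum of the squared deviations
of $w$ from its mean is $m^{-1}\sum_{i<j}(w_i-w_j)^2$, and $|\la_i-\la_j|\le Km^{2/3}$ there. Hence
\be|w|^2\le n^{-1}\sum_bp_b^2+K^2n^{1/3}\,\cE(w).\label{block}\ee
Put $y=|w|^2\le1$ and $n=\lceil2/y\rceil$. If $n\le N$ then (\ref{block}) gives $\cE(w)\ge y^{4/3}/(3K^2)$,
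and if $n>N$ then $\ep y\ge y^{4/3}/2$. In either case $\dot y\le-cK^{-2}y^{4/3}$. Integrating and using
Jensen's inequality we get
\[y(u)\le C\Big(\int_0^uK(v)^{-2}dv\Big)^{-3}\le Cu^{-4}\int_0^uK(v)^6\,dv.\]
By (\ref{K}) and (\ref{reverse}), for every $p$ and uniformly in $l$,
\be\big\|\,|U_l(u)|\,\big\|_p\le C_p\,u^{-3/2}.\label{nash}\ee

This is all we need to know about $U$ for (\ref{bound}). For (\ref{expansion}) we need the limiting shape of its rows.
Set
\[\rho_u(x)=\frac{2u}{(u^2+|x|)^2}.\]
Then $\rho_1\,d\nu$ is a probability measure, and by residues
\be\int\frac{\rho_1(x)\,d\nu}{\zeta^2-x}=\frac1{(1+\zeta)^2}\quad({\rm Re}\,\zeta>0),\qquad
\int\rho_u\,\rho_v\,d\nu=\frac2{(u+v)^3}.\label{integrals}\ee
Write $\rho_u(\la)$ for the vector with components $\rho_u(\la_j)$, and define
\[R_l(u)=u^{3/2}\,\big\|\,|U_l(u)-\rho_u(\la(0))|\,\big\|_{10},\qquad R(u)=\sum_ll^{-4/3}R_l(u).\]
We claim that for $u,\,t\ge1$
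\be R(u)\le C,\qquad t\int_t^\iy R(u)^2\,u^{-2}\,du=o(1).\label{shape}\ee
By (\ref{high}) and (\ref{nash}), the variable $u^3|w(u)-\rho_u(\la(u))|^2$ is bounded in every $L^p$, uniformly
in $l$. This gives the first assertion. For the second it is enough, by (\ref{reverse}) and dominated
convergence over $l$ and over dyadic intervals, to show that for fixed $l$ this variable tends to zero in
probability when $u$ is chosen uniformly from $[t,2t]$.

Fix $\zeta$ in the open first quadrant, and for $0\le v\le u$ set $z=(u\zeta+u-v)^2$ and $a_j=(z-\la_j(v))^{-1}$.
It\^o's formula and the identity $a_i-a_j=(\la_i-\la_j)\,a_ia_j$ give
\[d\sum_jw_ja_j=\Big(\sum_jw_ja_j^2\Big)\Big(2\sum_ja_j-\ep z-\frac2\ep+2\sqrt z\Big)\,dv+\sqrt2\,\sum_jw_ja_j^2\,dB_j.\]
We have $|z-x|\ge c\,(u^2+|x|)$ for real $x$, so $\sum w_j|a_j|^2\le Cu^{-4}$. By (\ref{count}) and an integration
by parts, replacing $\sum a_j$ by its semicircle value causes an error $O(u^{-1/2})$ in $L^1$. After this
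replacement the second factor is $2\sqrt z-2\sqrt{z(1+\ep^2z/4)}$, which tends to zero as $N\to\iy$. So the
change in $u^2\sum w_ja_j$ between $v=0$ and $v=u$ is $o(1)$ in $L^1$. That is, at time $u$,
\[\sum_j\frac{w_j}{\zeta^2-\la_j/u^2}\to\frac1{(1+\zeta)^2}\]
in probability. By (\ref{integrals}) the measure with masses $w_j$ at the points $\la_j/u^2$ converges
weakly, in probability, to $\rho_1\,d\nu$. In particular $u^3\,(w,\rho_u(\la))\to\int\rho_1^2\,d\nu=1/4$. By
(\ref{count}) we also have $u^3|\rho_u(\la)|^2\to1/4$.

To bound $|w|^2$ we use (\ref{block}) with $n=\lceil\delta u^3\rceil$ and $\delta>0$ fixed. By (\ref{count}) the
rescaled blocks converge to consecutive intervals of $d\nu$-measure $\delta$, so $p_b$ converges to the integral of
$\rho_1\,d\nu$ over the $b$th interval. These limits have sum one and $\sum p_b\le1$, so $\sum p_b^2$ also
converges. By Schwarz's inequality its limit is at most $\delta/4$. Therefore
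\[u^3|w-\rho_u(\la)|^2\le C\delta^{1/3}K^2\,u^4\cE(w)+(\mbox{a term tending to zero in probability}).\]
Since $2\int_t^{2t}\cE(w)\,du\le|w(t)|^2$, the variable $u^4\cE(w)$ has bounded expectation when $u$ is
uniform on $[t,2t]$. As $K$ is tight and $\delta$ is arbitrary, (\ref{shape}) follows.

\sp Next we construct the cutoff. Cutting a variation sharply below the $k$th curve would bring in
$(\la_k-\la_{k+1})^{-2}$, which is not square integrable. So we let the next curve follow whichever of its
neighbors is close to it. Set $\delta_1=\la_k-\la_{k+1}$, $\delta_2=\la_{k+1}-\la_{k+2}$ and $r=\delta_1+\delta_2$,
and define $q(u)\in[0,1]$ by
\[\dot q=(1-q)\,\delta_1^{-3}-q\,\delta_2^{-3},\qquad q(0)=0.\]
Let $\chi$ be the diagonal matrix with entries $1,\ldots,1,q,0,\ldots,0$, where $q$ is in position $k+1$, and let
$M=\dot\chi+\chi\cL-\cL\chi$. We claim that
\be\Big\|\sum_i|M_{il}(u)|\,\Big\|_{5/2}\le C\,l^{-4/3}\qquad(u\ge1).\label{cost}\ee
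Off the diagonal $M_{il}=2(\chi_i-\chi_l)/(\la_i-\la_l)^2$, which vanishes unless $\min(i,l)\le k+1$. The
entries with $|i-l|\ge2$ are covered by (\ref{repulsion}). For the others it suffices to bound
$(1-q)\,\delta_1^{-3}$ and $q\,\delta_2^{-3}$ in $L^{5/2}$.

Let $H$ be one plus the larger of the H\"older constants of exponent $2/5$ of $\delta_1$ and $\delta_2$ on
$[u-1,u]$. All its moments are bounded.\footnote{Subtract from (\ref{dbm}) the same equation for the reversed
process. The drifts cancel, so the increments of $\la_i$ are those of $2^{-1/2}$ times a difference of two Brownian
motions. This is the decomposition of Lyons and Zheng.} Suppose that $\delta:=\delta_1(u)\le\delta_2(u)$, the
other case being symmetric. Then $q\,\delta_2^{-3}\le8r^{-3}$ at time $u$, and in bounding $(1-q)\,\delta^{-3}$ we may assume
$\delta\le1$. During the time $(\delta/2H)^{5/2}$ before $u$ we have $\delta_1\le2\delta$ and $\delta_2\ge r(u)/4$.
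The equation for $q$ therefore gives
\[(1-q(u))\,\delta^{-3}\le\delta^{-3}\exp(-cH^{-5/2}\delta^{-1/2})+C\,r(u)^{-3}\le C\,(H^{15}+r(u)^{-3}).\]
By (\ref{repulsion}) this is bounded in $L^{5/2}$, which proves (\ref{cost}).

We can now integrate by parts. Write $\E_x$ for expectation given $\la(0)=x$. If we vary the initial point of
(\ref{dbm}) in the direction $h(0)$ and the drift in the direction of an adapted process $\psi$, the variation
$h$ of the solution satisfies $\dot h=\cL h+\psi$. It exists because there are no collisions. The drift is minus
the gradient of a convex function, so the difference quotients are bounded by $|h(0)|+\int|\psi|\,du$, and we may
differentiate under the expectation. Write $D_hg$ for the corresponding derivative of a test function. When $h(0)=0$,
Girsanov's theorem gives
\be\E_x\,D_hg=2^{-1/2}\,\E_x\Big(g\int\psi\cdot dB\Big),\label{girsanov}\ee
first for bounded $\psi$ and then, by truncation, for square integrable $\psi$.

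Fix $s\ge2$, and let $g$ be a test function of the $Y(s+u_a)$ with $0\le u_a\le L$. Let $\theta(u)$ be $0$ for
$u\le s-1$, $1$ for $u\ge s$, and linear in between. For any adapted absolutely continuous $h$, the variation
$\theta\chi h$ vanishes at time zero and has the same effect on $g$ as $h$ does. Applying (\ref{girsanov}) to it we get
\be\E_x\,D_hg=\E_x(g\,Z(h)),\qquad
Z(h)=2^{-1/2}\int_{s-1}^{s+L}\Big[(\dot\theta\chi+\theta M)\,h+\theta\chi\,(\dot h-\cL h)\Big]\cdot dB,\label{parts}\ee
whenever the integrand is square integrable.

We use two choices of $h$. The first is the $j$th column of $U$, for which we write $Z_j$. The left side of
(\ref{parts}) is then $\pl(\E_xg)/\pl x_j$, and $\dot h=\cL h$. The Hilbert--Schmidt norm of $MU$ is at most
$\sum_{i,l}|M_{il}|\,|U_l|$. So by (\ref{nash}), (\ref{cost}) and H\"older's inequality with
$\frac25+\frac1{10}=\frac12$,
\be\sum_j\E Z_j^2\le C\kappa(s),\qquad\mbox{where}\quad\kappa(s)=\int_{s-1}^{s+L}u^{-3}\,du.\label{Z}\ee
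The second choice is $h=f\one$, where $f$ is a nonrandom scalar function and $\one$ is the vector of ones. For this we
write $D_f$ and $Z(f)$. Thus $D_f=\sum_af(s+u_a)\,\pl_a$. Since $\cL\one=-\ep\one$, (\ref{cost}) and the
inequalities of Burkholder and Minkowski give
\be\|Z(f)\|_{5/2}\le C\,\|f\|,\qquad\mbox{where}\quad\|f\|^2=\int_{s-1}^{s+L}(f^2+\dot f^2)\,du.\label{Zf}\ee

\sp We turn to the proof of Theorem 2. Realize $P_{2s}$ by $\omega(u)=Y(s+u)$ and $\omega'(u)=Y(-s-u)$. Given
$\la(0)=x$, the forward and backward paths are independent solutions of (\ref{dbm}). A prime will mark quantities
built from the backward one. If $\Phi=g(\omega)\,g'(\omega')$, then $\E_{2s}\Phi$ is the inner product of $\E_xg$
and $\E_xg'$ with respect to the stationary law. As $s$ increases both functions evolve by the semigroup of
(\ref{dbm}), whose Dirichlet form is $\E|\nabla\cdot|^2$. So the $s$-derivative of their inner product is $-2$ times the
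inner product of their gradients. Every test function is a sum of such products, and (\ref{parts}) gives
\be-\frac d{ds}\,\E_{2s}\Phi=2\,\E\Big(\Phi\,\sum_jZ_jZ_j'\Big).\label{basic}\ee
By (\ref{Z}) this is at most $C\kappa(s)$ in absolute value. For fixed $N$ we have $\E_{2s}\Phi\to\E_\iy\Phi$ as
$s\to\iy$. Also, for any function $e\ge0$ and $t\ge4$, changing the order of integration shows that
\be\int_{t/2}^\iy\int_{s-1}^{s+L}e(u)\,u^{-3}\,du\,ds\le C\,\frac{\min(L,t)}t\int_{t/4}^\iy e(u)\,u^{-2}\,du.\label{fubini}\ee
Taking $e=1$ we obtain (\ref{bound}), uniformly in $N$ and therefore also in the limit.

To obtain (\ref{expansion}) we make three replacements on the right side of (\ref{basic}). For real $y$ let $f_y$
be the function $u\to\rho_u(y)$. Set
\[e(u)=R(u)^2+u^{-1}+\min(1,\ep u),\qquad\kappa^*(s)=\int_{s-1}^{s+L}e(u)\,u^{-3}\,du,\]
and note that $\kappa^*\le C\kappa$.

First we replace $Z_j$ by $Z(f_{\la_j(0)})$, and similarly $Z_j'$. Since $|\dot f_y|\le3f_y/u$, the argument that
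gave (\ref{Z}) also gives $\sum_j\E\,(Z_j-Z(f_{\la_j(0)}))^2\le C\kappa^*$. So the error is at most
$C\sqrt{\kappa\kappa^*}$. Introduce the random bilinear form
\[Q(f,\tilde f)=\E\,(D_fD'_{\tilde f}\,\Phi\mid\la(0))=\E\,(\Phi\,Z(f)\,Z'(\tilde f)\mid\la(0)).\]
By (\ref{Zf}) it satisfies $\|Q(f,\tilde f)\|_{5/4}\le C\|f\|\,\|\tilde f\|$. The right side of (\ref{basic}) has
become $2\,\E\sum_jQ(f_{\la_j(0)},f_{\la_j(0)})$.

Second, we replace this sum over $j$ by $\int Q(f_y,f_y)\,d\nu$. The difference is
\[\int_{-\iy}^\iy\frac{\pl}{\pl y}\,Q(f_y,f_y)\ (\cN(y)-\nu(y))\,dy.\]
We have $\|f_y\|^2\le C\int_{s-1}^{s+L}\rho_u(y)^2\,du$ and $\|\pl f_y/\pl y\|\le C\,\|f_y\|/(1+|y|)$. By
(\ref{count}) and H\"older's inequality, the $L^1$ norm of the difference is at most
\[C\int_{s-1}^{s+L}\int_{-\iy}^\iy\rho_u(y)^2\,\Big(1+|y|^{1/2}\min(1,\ep^2|y|)\Big)\,dy\,du\le C\kappa^*.\]
We are left with $2\int\E_{2s}(D_{f_y}D'_{f_y}\Phi)\,d\nu$.

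Third, we replace $\E_{2s}$ by $\E_\iy$, by means of the estimate
\be|(\E_{2s}-\E_\iy)\,D_fD'_f\,\Phi|\le C\,s^{-1/5}\,\|f\|^2.\label{third}\ee
Its proof uses the following description of (\ref{dbm}), which comes from the Karlin--McGregor formula. Take $N$
independent stationary solutions of $d\la=\sqrt2\,dB-(\ep\la+2/\ep)\,du$, and condition them to be ordered at each
time of a finite grid in $[-T,T]$. If we refine the grid and then let $T\to\iy$, we obtain the finite-dimensional
laws of (\ref{dbm}). The grid laws are Gaussian laws restricted to convex sets. So by Pr\'ekopa's theorem \cite{Pr} the
finite-dimensional laws of (\ref{dbm}) are log-concave,\footnote{Log-concavity of Dyson's Brownian motion has been
used for other purposes by Wu \cite{Wu}.} and so is the law $\mu_x$ of the vector of the $Y(s+u_a)$ given $\la(0)=x$.

Let $\|f\|=1$ and $I_x=\E_xZ(f)^2$. Then $\E I_{\la(0)}^{5/4}\le C$ by (\ref{Zf}), and
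$(\int D_fg\,d\mu_x)^2\le I_x\int g^2\,d\mu_x$ by (\ref{parts}). Hence the distributional derivative $D_f\mu_x$ has
total variation at most $I_x^{1/2}$. Moreover $D_f^2\mu_x$ has total variation at most $2I_x$. To see this we may convolve
$\mu_x$ with a small Gaussian, which preserves log-concavity and the last inequality. The density is then $e^{-V}$
with $V$ smooth and convex, and
\[D_f^2\,e^{-V}=(D_fV)^2\,e^{-V}-(D_f^2V)\,e^{-V}\]
is a difference of two nonnegative functions with the same integral, at most $I_x$.

It follows that $D_f\mu_x$ differs from the corresponding difference quotient with step $\delta$ by at most
$\min(2I_x^{1/2},\,\delta I_x)\le\sqrt{2\delta}\,I_x^{3/4}$ in total variation. Both $P_{2s}$ and $P_\iy$, at the
times $u_a$, are averages of $\mu_x\otimes\mu_{x'}$, with $x'=x$ in one case and $x,\,x'$ independent in the other. So
replacing $D_f$ and $D_f'$ by difference quotients changes the left side of (\ref{third}) by at most $C\sqrt\delta$.
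What remains is at most $C\delta^{-2}s^{-1}$, by (\ref{bound}). The choice $\delta=s^{-2/5}$ gives (\ref{third}).

By (\ref{integrals}) we have $\int\|f_y\|^2\,d\nu\le C\kappa$. Using (\ref{integrals}) once more to evaluate the
main term, we have shown that
\[\Big|\,\frac d{ds}\,\E_{2s}\Phi+4\sum_{a,b}\frac{\E_\iy(\pl_a\pl'_b\Phi)}{(2s+u_a+u_b)^3}\,\Big|
\le C\sqrt{\kappa(s)\,\kappa^*(s)}+C\,s^{-1/5}\kappa(s).\]
Integrate over $s>t/2$. By Schwarz's inequality, (\ref{fubini}) and (\ref{shape}), the integral of the right side is
$o(1)\min(L,t)/t^2$, uniformly in $L$. Letting $N\to\iy$ with $\Phi$ fixed gives (\ref{expansion}), and Theorem~2
is proved.

\sp From now on $Y$ is again $(A_1,\ldots,A_k)$, and $\cF_W$ is the $\sigma$-field generated by the $Y(u)$ with
$u\in W$. We know from (\ref{bound}) that $\beta(t)\le C/t$. To prove Theorem~1 we have to find the size of the sum
in (\ref{expansion}).

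Let $f\in H^1({\mathbb R})$, and for a test function $g$ of the $Y(u_a)$ write $D_fg=\sum_af(u_a)\,\pl_ag$. By (\ref{parts}),
(\ref{Zf}) and stationarity, $|\E D_fg|\le C\,\|f\|_{H^1}\|g\|_{5/3}$ for finite $N$, and hence in the limit. So there is
a unique $\cF_{\mathbb R}$-measurable variable $S(f)$, linear in $f$ and of mean zero, such that
\be\E\,D_fg=\E\,(g\,S(f)),\qquad\|S(f)\|_{5/2}\le C\,\|f\|_{H^1}.\label{score}\ee
The conditional expectation $S_W(f)=\E\,(S(f)\mid\cF_W)$ depends only on the restriction of $f$ to $W$, and
$J(L)=\E\,S_{[0,L]}(1)^2$. We shall show that on long time scales $S$ is a white noise.

This rests on a monotonicity property. Take the values of $Y$ at finitely many times and add independent normal
variables of variance $\delta$ to all coordinates. The result $\tilde Y$ has a smooth positive density $e^{-V}$. We claim
that its second derivatives satisfy
\be V_{ij}\le0\quad(i\ne j),\qquad\sum_iV_{ij}\ge0.\label{signs}\ee
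Call a function $p\ge0$ log-supermodular if $p(x\vee y)\,p(x\wedge y)\ge p(x)\,p(y)$. Then (\ref{signs}) says that
$e^{-V(y-r\one)}$ is log-supermodular in $(y,r)$. The property is preserved by products, by pointwise limits, and by
integrating out variables \cite{KR}. Let $p$ be the density of one of the grid laws above. Then $p(x-r\one)$ is
log-supermodular in $(x,r)$. For the inverse covariance matrix of an Ornstein--Uhlenbeck process on a grid satisfies
(\ref{signs}), and the set of ordered configurations is a lattice invariant under shifts by $r\one$. Multiply by the
Gaussian density of $y$ minus the observed coordinates of $x$, and integrate out $x$. This proves the claim for the
grid laws. It persists in the limit because weak convergence of laws implies pointwise convergence of their Gaussian convolutions.

By (\ref{score}) we have $D_fV(\tilde Y)=\E\,(S(f)\mid\tilde Y)$. This converges to $S(f)$ in $L^2$ if we let $\delta\to0$
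and then let the times increase to a dense set. In the same way its conditional expectation given the coordinates of $\tilde Y$
with times in a union of intervals $W$ converges to $S_W(f)$. We draw two conclusions. First,
\be\E\,S(f)S(\tilde f)\le0\qquad\mbox{if }\ f,\,\tilde f\ge0\ \mbox{ and }\ f\tilde f=0,\label{negative}\ee
since $\E\,(D_fV\,D_{\tilde f}V)=\E\,D_fD_{\tilde f}V\le0$. (The Hessian of $V$ lies between $0$ and $1/\delta$, which
justifies the integration by parts.) Second,
\be\E\,S(f)S(\tilde f)\le\E\,S_W(f)S_W(\tilde f)\qquad\mbox{if }\ f\ge0,\ \tilde f\le1,\ \mbox{ and }\
f=0,\ \tilde f=1\ \mbox{ off }W.\label{fkg}\ee
Indeed, by (\ref{signs}), $D_fV$ decreases and $D_{\tilde f}V$ increases in each coordinate whose time is not in $W$. By the FKG
inequality \cite{KR} their conditional covariance given the other coordinates is nonpositive.

Let $\tau_n(u)=\max(0,\,1-|u-n|)$. The sequence $S(\tau_n)$ is stationary, and by (\ref{negative}) its covariance
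$\sigma(n)$ is nonpositive for $|n|\ge2$. Since $\sum_{|n|<m}(1-|n|/m)\,\sigma(n)\ge0$ for every $m$, the series
\[I:=\sum_{n=-\iy}^\iy\sigma(n)\]
converges absolutely. For an integer $L$ put $f=\tau_1+\cdots+\tau_{L-1}$ and $T_L=S(f)$. Then $\E T_L^2=IL+o(L)$.
We claim that $T_L$ is nearly determined by the path on $[0,L]$:
\be\E\,\big(T_L-\E\,(T_L\mid\cF_{[0,L]})\big)^2=o(L).\label{local}\ee

For $m>L+1$ apply (\ref{fkg}) with $\tilde f=\sum_{|n|\le m}\tau_n$ and $W=W_m=[0,L]\cup\{|u|\ge m\}$. On $W_m$ we have
$\tilde f=f+\tau_0+\tau_L+\tau_{-m}+\tau_m$, so by (\ref{score})
\[\E\,S(f)S(\tilde f)\le\E\,S_{W_m}(f)^2+C\sqrt L.\]
As $m\to\iy$ the left side tends to $(L-1)I$. We check that the fields $\cF_{W_m}$ decrease to $\cF_{[0,L]}$, up to
null sets. Let $X$ be bounded and measurable for all of them, and approximate it in $L^1$ by a bounded
$\cF_{[-n,n]}$-measurable $X'$, where $n>L$. The joint law of the paths on $[-n,n]$ and on $\{|u|\ge m\}$ is within
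$3\beta(m-n)$ of the product law. So for large $m$ the approximation remains good under the product law, with $X$
written as a function of the path on $W_m$. By Fubini's theorem it remains good for some fixed path on $\{|u|\ge m\}$.
Thus $X$ is a limit of $\cF_{[0,L]}$-measurable variables, as required. By martingale convergence,
\[\E\,S_{[0,L]}(f)^2\ge(L-1)I-C\sqrt L,\]
and this gives (\ref{local}).

Since $1=f+\tau_0+\tau_L$ on $[0,L]$ and $J$ is increasing, it follows that $J(L)/L\to I$. To see that $I>0$, choose
a test function $g_0$ of one variable with $\E\,g_0'(A(0))\ne0$ and $\E\,g_0(A(0))=0$, and take
$g=\sum_{n=0}^Lg_0(A(n))$ in the definition of $J(L)$. By (\ref{bound}) the covariances of the summands are
$O(n^{-2})$. So $\E g^2\le CL$ and $J(L)\ge cL$.

Now fix $m$ and cut $[0,L]$ into $m$ equal blocks separated by gaps of length about $\sqrt L$. By (\ref{score}) and
(\ref{local}), $T_L$ is within $o(\sqrt L)$ in $L^2$ of a sum of $m$ variables, each determined by the path on its own
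block. They have mean zero, variance asymptotic to $IL/m$, and $L^{5/2}$ norm at most $C\sqrt{L/m}$. Since $\beta\to0$
they are asymptotically independent. Let $L\to\iy$ and then $m\to\iy$. Lyapunov's theorem shows that $T_L/\sqrt L$ is
asymptotically normal with variance $I$. The same argument applies jointly to finitely many adjacent intervals. Hence the
finite-dimensional distributions of $t^{-1/2}\,T_{\lfloor tu\rfloor}$, $u>0$, converge to those of $\sqrt I\,B(u)$,
where $B$ is a standard Brownian motion.

For $z>0$ define
\[X_t(z)=t^{-1/2}\,S_{[0,\iy)}(f),\qquad f(u)=e^{-z|u|/t}.\]
Approximate $e^{-zu}$ in $L^2(0,\iy)$ by a step function, and $f$ on $[0,\iy)$ by the corresponding combination of the
$\tau_n$ with $n\ge1$. By (\ref{score}) the resulting error in $X_t(z)$ is, for large $t$, at most a constant times the error
of the first approximation. By (\ref{local}) we may replace $S_{[0,\iy)}$ by $S$ for such a combination. Hence, jointly for
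finitely many $z$,
\[X_t(z)\to X(z):=\sqrt I\int_0^\iy e^{-zu}\,dB(u)\]
in law. Again by (\ref{score}), $\|X_t(z)\|_{5/2}^2\le C(z+z^{-1})$, and the maps $z\to X_t(z)$ into $L^2$ are
equicontinuous on compact subsets of $(0,\iy)$. Therefore $X_t\to X$ in law in the Hilbert space
$\cH=L^2((0,\iy),\,z\,e^{-z}dz)$, with bounded second moments. The covariance operator of the Gaussian vector $X$ is
$I\,\Lambda\Lambda^*$, where $\Lambda:L^2(0,\iy)\to\cH$ is the Laplace transform. Since $\Lambda^*\Lambda$ has kernel
$(1+u+v)^{-2}$, its eigenvalues are $I\gamma_n$.

We have
\[\frac1{(t+u+v)^2}=\frac1{t^2}\int_0^\iy e^{-zu/t}\,e^{-zv/t}\,z\,e^{-z}\,dz.\]
So by (\ref{score}) the sum in (\ref{expansion}) equals $t^{-1}\,\E_\iy(\Phi\,(X_t,X_t')_\cH)$, where $X_t$ and $X_t'$
are the same function of $\omega$ and of $\omega'$. Theorem~2 therefore says that
\be P_t=\Big(1+t^{-1}\,(X_t,X_t')_\cH\Big)\,P_\iy+o(t^{-1})\label{density}\ee
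in total variation norm. With $X'$ an independent copy of $X$, it follows that
\[t\,\beta(t)\to\frac12\,\E\,|(X,X')_\cH|=\frac I{\sqrt{2\pi}}\ \E\Big(\sum_n\gamma_n^2\,\xi_n^2\Big)^{1/2}.\]
For a product set $G\times G'$, the correction in (\ref{density}) is $t^{-1}$ times the inner product of $\E(1_GX_t)$
and $\E(1_{G'}X_t)$. Hence
\[t\,\alpha(t)=\sup_G\|\E(1_GX_t)\|_\cH^2+o(1)=\sup_{\|v\|_\cH=1}\big(\E\,(v,X_t)_\cH^+\big)^2+o(1).\]
The functions $(v,\cdot)_\cH^+$ have Lipschitz constant one, so the last expectations converge uniformly in $v$. For $X$
the supremum is $I\gamma_1/2\pi$. This proves Theorem~1 for finite $k$.

For the whole ensemble take a smooth $\varphi\ne0$ with compact support in $(-\iy,0)$, and let
$\Sigma_m(u)$ be $\sum_i\varphi(A_i(u)/m)$ minus its mean. Basor and Widom \cite{BW} showed that $\Sigma_m(0)$ converges
in law to a nondegenerate centered normal variable as $m\to\iy$. For the reversible process (\ref{dbm}) the spectral
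theorem and (\ref{count}) give
\[\E\,(\Sigma_m(t)-\Sigma_m(0))^2\le2t\,\E|\nabla\Sigma_m|^2\le C\,t\,m^{-1/2},\]
and by Fatou's lemma the bound holds in the limit $N\to\iy$. So for fixed $t$ and large $m$ the events $\Sigma_m(0)>0$
and $\Sigma_m(t)>0$ nearly coincide and have probability nearly $1/2$. Thus $\alpha(t)$ takes its largest possible value
$1/4$, and the proof of Theorem~1 is complete.

\sp The exponent in Theorem~1 differs from the one in (\ref{widom}), but both come from (\ref{expansion}). With $k=1$
and the single time $u_1=0$, it says that the joint law of $A(0)$ and $A(t)$ is within $o(t^{-2})$, in total variation,
of the measure with density
\[F_2'(s_1)\,F_2'(s_2)+F_2''(s_1)\,F_2''(s_2)\,t^{-2}.\]
Integrating over a quadrant returns the coefficient $F_2'(s_1)\,F_2'(s_2)$ of \cite{AvM} and \cite{W}. When the whole past and
future are observed, about $t^2$ pairs of unit intervals each contribute a term of this size. They add as uncorrelated
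variables do, and the total is of order $t^{-1}$.

\end{document}
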